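\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\F}{\mathbf{F}_{\mathsf V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Generalization types via projective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algebraic description of the generalization of terms up to an equational theory that is valid in every variety. It repairs the translation of Flaminio and Ugolini, which we show to be valid exactly in their 1ESP varieties. We then settle two questions from their paper. First, the generalization type agrees with the type of two-term problems unless the latter is infinitary, and in that case it can become nullary at any prescribed number of terms greater than two. Second, intuitionistic logic has nullary type. More generally, we determine the type of every variety of Heyting algebras in terms of its finitely generated well-connected members. The type is unitary precisely when the weak excluded middle holds, and all four types occur.
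\end{abstract}

\maketitle

\section{Introduction}
To generalize finitely many terms is to find a term having all of them as substitution instances. Plotkin \cite{Plotkin} and Reynolds \cite{Reynolds} proved that, in the absence of equations, there is always a least general way of doing so. Modulo an equational theory this can fail, and the \emph{e-generalization type} (unitary, finitary, infinitary, or nullary) measures the failure. The type has mostly been computed one theory at a time, for instance for associative and commutative symbols \cite{AEEM}, idempotent symbols \cite{CKidem}, and symbols with a unit \cite{CKunit}; see the survey \cite{CKsurvey}.

A general approach, modelled on Ghilardi's treatment of unification \cite{G97}, was proposed by Flaminio and Ugolini \cite{FU}. They represent a problem $t_1,\dots,t_m$ by an element of the product of the algebras generated by the single terms $t_k$, and a solution by an element of a projective algebra. Their main theorem \cite[Theorem 3.7]{FU} asserts that this preserves the poset of solutions. Among varieties of Heyting algebras they obtain unitary type for G\"odel algebras and their subvarieties. They leave open the type of Heyting algebras themselves, and whether the type of a variety is always determined by problems with two terms.

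We begin by revisiting the translation. As stated it is not true in all varieties: commutative semigroups are a counterexample (Example \ref{ex:cs}). It works precisely in the varieties called 1ESP in \cite{FU} (Proposition \ref{prop:sharp}). Replacing the 1-generated factors by finitely generated projective ones gives a version that needs no hypothesis (Theorem \ref{thm:translation}). The repair is simple, and it allows us to specify problems by generators and relations, which is how our lower bounds are obtained.

Next we answer the question on two-term problems. The answer is negative, and we list all the ways in which the type can depend on the number of terms (Theorem \ref{thm:arity} and Corollary \ref{cor:sequences}).

Our main result, Theorem \ref{thm:main}, determines the type of \emph{every} variety $\V$ of Heyting algebras, that is, of every intermediate logic. Neither finite axiomatizability nor any form of Kripke completeness is assumed. Call a Heyting algebra \emph{split} if its top is join irreducible and it is generated by finitely many elements of $[0,r]\cup[0,\neg r]$, for some $r=\neg\neg r$ different from $0$ and $1$. Then $\V$ is unitary if and only if it has no split member; it is at worst finitary if and only if its split members are finite; and it is nullary if and only if some split member has infinitely many elements $u$ with $\neg u\ne0$. In particular intuitionistic logic is nullary, and the logic of the Rieger--Nishimura lattice is infinitary.

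The closest analogues concern unification. Ghilardi \cite{G99} showed that intuitionistic unification is finitary, and that the logic of the weak excluded middle is the least intermediate logic with unitary unification. On the other hand there are tabular logics with nullary unification, and Dzik, Kost and Wojtylak \cite{DKW} conjecture that no intermediate logic has infinitary unification. Thus the two theories behave quite differently. From unification theory we borrow the idea of combining substitutions by cases along disjoint regular elements, familiar from \cite{G99} and from filtering unification \cite{GS}.

Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:translation} treats the translation, Section \ref{sec:arity} the number of terms, and Section \ref{sec:logic} the intermediate logics.

\section{Preliminaries}\label{sec:prelim}
\subsection{Problems, solutions, and types}
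Let $\V$ be a variety and $\F(X)$ its free algebra over $X$. Terms are regarded as elements of $\F(X)$ for some finite nonempty $X$. The projective algebras of $\V$ are the retracts of its free algebras; homomorphisms defined on them lift along surjections.

We write $s\preceq u$, and say that $s$ is \emph{below} $u$, if $s=\sigma(u)$ for some substitution $\sigma$. A \emph{symbolic problem} is a finite nonempty multiset $\bt=\{t_1,\dots,t_m\}$ of terms. Its \emph{solutions} are the terms $s$ with $t_k\preceq s$ for all $k$. Identifying equally general solutions gives a poset $\mathscr S(\bt)$.

A set of solutions is \emph{complete} if every solution is above one of its members. A problem is \emph{nullary} if its minimal solutions do not form a complete set. Otherwise it is \emph{unitary}, \emph{finitary}, or \emph{infinitary}, according as $\mathscr S(\bt)$ has one, finitely many but more than one, or infinitely many minimal elements. So a problem is unitary or finitary exactly when it has a finite complete set of solutions. From best to worst the types are unitary, finitary, infinitary, nullary. The \emph{type} of $\V$ is the worst type of a problem, and its \emph{$m$-type} is the worst type of a problem with at most $m$ terms.

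\subsection{Heyting algebras and their duals}
We refer to \cite{CZ,Esakia} for background. An element $u$ of a Heyting algebra $\alg A$ is \emph{regular} if $\neg\neg u=u$, and \emph{dense} if $\neg u=0$. The non-dense elements are those below a regular element other than $1$. The algebra is \emph{well-connected} if it is nontrivial and $1$ is join irreducible. We write $\alg A/u$ for the quotient by the filter generated by $u$; as a lattice it is isomorphic to $[0,u]$. Two homomorphisms into $\alg A$ \emph{agree modulo $u$} if they induce the same map into $\alg A/u$. It suffices to check this on generators.

We denote by $\alg A_*$ the Esakia space of prime filters, or \emph{points}, of $\alg A$, and we identify elements of $\alg A$ with clopen upsets. A regular element is determined by the maximal points it contains, and an element is dense if and only if it contains all of them. The quotient $\alg A/x$ by a point $x$ is well-connected and has dual $\up x$. The \emph{depth} of $x$ is the supremum of the cardinalities of the finite chains in $\up x$. The dual $\alpha_*$ of a homomorphism $\alpha$ does not increase depth. We use the following standard theorem.

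\begin{theorem}[{see \cite[Section 3.1]{Bez}}]\label{thm:fg}
If $\alg A$ is a finitely generated Heyting algebra, then for each $d<\omega$ there are finitely many points of depth at most $d$ in $\alg A_*$, and they are isolated.
\end{theorem}

Hence such an $\alg A$ has finitely many regular elements, and a closed set of points of finite depth is finite. If $x$ has finite depth, both $\up x$ and $\alg A_*\setminus\dn x$ belong to $\alg A$. If $\alg A$ is infinite, it has points of every finite depth, since a maximal point of the nonempty closed set of points of depth greater than $d$ has depth $d+1$.

We write $u\ll v$ if $u\le v$ and $v\to u=u$; this says that $v$ is dense in the Heyting algebra $[u,1]$. The relation is equational, so homomorphisms preserve it.

\begin{lemma}\label{lem:ll}
The following hold in every Heyting algebra.
\begin{enumerate}
\item The set $\{v:u\ll v\}$ is a filter and contains $w\vee(w\to u)$ for every $w$.
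\item If $u'\le u\ll v$, then $u'\ll v$. If $u\ll u$, then $u=1$.
\item If $u\ll v$, then $(w\to u)\ll(w\to v)$.
\item If $u\ll v$ and all points strictly above $x$ lie in $u$, then $x\in v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) lists familiar properties of the dense elements of $[u,1]$. For (2), we have $v\to u'\le v\to u\le v$, whence $v\to u'\le u'$; also $u\to u=1$. For (3), note that $(w\to v)\to(w\to u)=w\to(v\to u)$. In (4), $x\notin v$ would give $x\in v\to u=u\le v$.
\end{proof}

A \emph{partition} is a family $\ell_1,\dots,\ell_m$, $m\geq1$, such that $\ell_k=\neg\bigvee_{j\ne k}\ell_j$ for all $k$. Equivalently, the $\ell_k$ are regular and each maximal point lies in exactly one of them.

\begin{lemma}\label{lem:proj}
Let $\V$ be a variety of Heyting algebras. Suppose that $\alg P$ is presented in $\V$ by a partition $\ell_1,\dots,\ell_m$ followed by finitely many further generators $y$, each subject to one relation $y\le u_y$ or $u_y\ll y$, where $u_y$ is a term in the preceding generators. Then $\alg P$ is projective in $\V$.
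\end{lemma}
\begin{proof}
In the free algebra on the same generators, put $i(\ell_k)=\neg\neg\ell_k\wedge\bigwedge_{j<k}\neg\ell_j$ for $k<m$, and $i(\ell_m)=\bigwedge_{j<m}\neg\ell_j$. Recursively put $i(y)=y\wedge i(u_y)$ or $i(y)=y\vee(y\to i(u_y))$, according to the relation imposed on $y$. These elements satisfy the relations, and the resulting homomorphism $i$ is a section of the quotient map onto $\alg P$.
\end{proof}

\section{A projective presentation of e-generalization}\label{sec:translation}
We identify a homomorphism $\F(z)\to\alg A$ with the pointed algebra $(\alg A,a)$, where $a$ is the image of $z$. We write $(\alg A,a)\sqsubseteq(\alg B,b)$ if some homomorphism $\alg B\to\alg A$ sends $b$ to $a$. As in \cite{FU}, a \emph{solution} of $h=(\alg A,a)$ is a pair $(\alg P,p)\sqsupseteq h$ with $\alg P$ finitely generated and projective, and $\mathscr A(h)$ is the poset of solutions up to equivalence.

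In \cite{FU} a problem $\bt\subseteq\F(X)$ is translated to
\[
\mathsf{Alg}(\bt)=\Big(\prod_{k}\alg E(t_k),\,(t_1,\dots,t_m)\Big),
\]
where $\alg E(t)$ is the subalgebra generated by $t$. A solution $s\in\F(Y)$ is translated to $(\F(Y),s)$. The difficulty is in \cite[Lemma 3.4]{FU}: a substitution sending $s$ to $t_k$ need not send the variables of $s$ into $\alg E(t_k)$.

\begin{example}\label{ex:cs}
In commutative semigroups, written additively, the problem $\{5x,7x\}$ has the solutions $4x+y$ and $3x+2y$. Substitutions do not decrease length. So a solution below both would have length $5$, and would arise from each by replacing variables with variables. It would then be $5u$ for a variable $u$, which is not a solution. Since every problem has finitely many solutions up to renaming, the variety is finitary, as one expects from \cite{AEEM}.

However, every $(\alg E(t),t)$ is isomorphic to $(\F(z),z)$, which is greatest for $\sqsubseteq$. Thus $\mathscr A(\mathsf{Alg}(\bt))$ is always a singleton. So Theorem 3.7 and Corollary 3.8 of \cite{FU} fail for this variety, as does the claim made there that it is unitary.
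\end{example}

The remedy is to enlarge the factors.

\begin{definition}
A \emph{projective problem} is a pair $h=(\prod_{k=1}^m\alg P_k,(a_1,\dots,a_m))$ in which each $\alg P_k$ is finitely generated and projective in $\V$.
\end{definition}

\begin{theorem}\label{thm:translation}
Let $\V$ be any variety.
\begin{enumerate}
\item If $\bt=\{t_1,\dots,t_m\}\subseteq\F(X)$, then $\mathscr S(\bt)\cong\mathscr A(\F(X)^m,(t_1,\dots,t_m))$.
\item If $h$ is a projective problem and $i_k:\alg P_k\to\F(X)$ are homomorphisms with left inverses, then $\mathscr A(h)\cong\mathscr S(\{i_1(a_1),\dots,i_m(a_m)\})$.
\end{enumerate}
Consequently the type and all $m$-types of $\V$ can be computed with projective problems.
\end{theorem}
\begin{proof}
For $s\in\F(Y)$ and $u\in\F(Y')$ we have $s\preceq u$ if and only if $(\F(Y),s)\sqsubseteq(\F(Y'),u)$. Indeed, a substitution sending $u$ to $s$ can be followed by one that fixes $Y$ and sends all other variables into $Y$. If $i:\alg P\to\F(Y)$ has a left inverse, then $(\alg P,p)$ and $(\F(Y),i(p))$ are equivalent. Therefore $s\mapsto(\F(Y),s)$ induces an isomorphism from the poset of all terms onto the poset of all pointed finitely generated projective algebras. By the universal property of products, $\mathscr A(h)$ is the set of common upper bounds of the $(\alg P_k,a_k)$ in the latter poset. Likewise $\mathscr S(\bt)$ is the set of common upper bounds of the $t_k$ in the former. Both claims follow.
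\end{proof}

Following \cite{FU}, a variety is \emph{1ESP} if each 1-generated subalgebra $\alg S$ of a free algebra is projective, and each embedding of such an $\alg S$ in a projective algebra has a left inverse. This is the exact scope of the original translation.

\begin{proposition}\label{prop:sharp}
The assignment $s\mapsto(\F(Y),s)$ maps $\mathscr S(\bt)$ into $\mathscr A(\mathsf{Alg}(\bt))$ for every $\bt$ if and only if $\V$ is 1ESP. In that case it is an isomorphism.
\end{proposition}
\begin{proof}
If $\V$ is 1ESP, apply Theorem \ref{thm:translation}(2) to the inclusions of the $\alg E(t_k)$. Conversely, let $i:\alg S\to\alg P$ embed a 1-generated algebra in a projective one, and let $e$ embed $\alg P$ in a free algebra $\alg F$ with at least one generator. The image $t$ of the generator of $\alg S$ lies in a finitely generated free retract $\F(X)$ of $\alg F$. Since $t$ solves $\{t\}$, the assumption yields a homomorphism $\F(X)\to\alg E(t)$ fixing $t$. Hence $e\circ i$ has a left inverse. So $\alg S$ is projective and $i$ has a left inverse.
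\end{proof}

We shall use the translation through the next lemma, which confines a problem to a single algebra.

\begin{lemma}\label{lem:fibre}
Let $h=(\alg A,a)$ be a projective problem, and let $f:\alg P\to\alg A$ be onto, with $\alg P$ finitely generated and projective. Then the pairs $(\alg P,s)$ with $f(s)=a$ form a complete set of solutions.
\end{lemma}
\begin{proof}
They are solutions, as witnessed by $f$. If $f':\alg P'\to\alg A$ witnesses a solution $(\alg P',p)$, write $f'=f\circ g$ by projectivity. Then $f(g(p))=a$ and $(\alg P,g(p))\sqsubseteq(\alg P',p)$.
\end{proof}

Once $f$ is fixed, we call the elements of $f^{-1}(a)$ \emph{normal solutions}. One of them is below another if and only if it is its image under an endomorphism of $\alg P$.

\begin{corollary}\label{cor:lf}
Every locally finite variety is unitary or finitary.
\end{corollary}
\begin{proof}
In Lemma \ref{lem:fibre} the algebra $\alg A$ is finite, so $\alg P$ can be taken to be a finite free algebra.
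\end{proof}

\section{The type and the number of terms}\label{sec:arity}
It is shown in \cite[Proposition 2.7]{FU} that unitary $2$-type implies unitary type, and it is asked there whether the two always coincide. Here is the complete answer.

\begin{theorem}\label{thm:arity}
\begin{enumerate}
\item If the $2$-type of a variety is not infinitary, then it equals the type.
\item For each $m\ge2$ there is a finitely based variety, with finitely many unary operations, whose $k$-type is infinitary for $2\le k\le m$ and nullary for $k>m$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The nullary case is trivial. Suppose that $S$ is a complete set for $\{t_1,\dots,t_k\}$, and that $S_s$ is a complete set for $\{s,t_{k+1}\}$ for each $s\in S$. Then $\bigcup_{s\in S}S_s$ is a complete set for $\{t_1,\dots,t_{k+1}\}$. The unitary and finitary cases follow by induction.

(2) Take unary symbols $a$ and $b_j,d_j,e_j$ for $0\le j\le m$, with the identities
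\[
ab_jx\approx b_jx,\qquad d_ie_jx\approx b_jx\quad(i\ne j).
\]
Up to renaming its variable, a term is a word. The rules $ab_j\to b_j$ and $d_ie_j\to b_j$ shorten words and have no overlaps, so each term has a unique reduced form. Moreover $w\preceq v$ if and only if $w$ is the reduced form of $vu$ for some $u$. Inspecting the junction of two reduced words, we obtain for reduced $v,w$:
\begin{itemize}
\item[$(*)$] $w\preceq v$ if and only if $v$ is a prefix of $w$, or $w$ has a prefix $pb_j$ such that $v=pa^n$ or $v=pa^nd_i$, with $n\ge0$ and $i\ne j$.
\end{itemize}
Here $p$ does not end in $a$, because $pb_j$ is reduced. Two consequences will be used. The words below $pb_j$ are those with prefix $pb_j$. A word below $pa^nd_i$ has either $pa^nd_i$ or some $pb_j$ as a prefix; in particular, for fixed $p$ the words $pa^nd_i$ are pairwise incomparable.

By $(*)$, the solutions of $\{b_0,\dots,b_m\}$ are the words $a^n$. They form a strictly descending chain, so this problem is nullary.

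\smallskip
\noindent\emph{Claim.} Suppose that $w_1,\dots,w_k$ have prefixes $pb_{j_1},\dots,pb_{j_k}$, where the $j_l$ are not all equal and all differ from $i$. If $n$ exceeds the length of $w_1$, then $pa^nd_i$ is a solution of $\{w_1,\dots,w_k\}$ with no other solution below it.

It is a solution by $(*)$. A word with prefix $pb_j$ is not a solution, since $pb_j$ is not a prefix of every $w_l$. A word above $w_1$ consists of a prefix of $w_1$, a power of $a$, and at most one final letter $d_{i'}$. By the choice of $n$, no proper extension of $pa^nd_i$ has this form. This proves the claim.

\smallskip
In particular $\{b_0,b_1\}$ has infinitely many minimal solutions $a^nd_2$. It remains to show that no problem $\{w_1,\dots,w_k\}$ with $k\le m$ is nullary. Call a solution \emph{bad} if no minimal solution lies below it. Below a bad solution $s$ there is an infinite chain of bad solutions, all above $w_1$. By $(*)$ and the incomparability noted above, $w_1$ has a prefix $pb_j$ such that infinitely many $pa^n$ are bad solutions below $s$.

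Suppose that bad solutions exist. Choose the longest prefix $pb_j$ of $w_1$ such that infinitely many $pa^n$ are bad solutions. Applying $(*)$ with $n$ large, we see that each $w_l$ has a prefix $pb_{j_l}$. If the $j_l$ are not all equal, choose $i$ different from all of them, as we may since $k\le m$. The claim then gives a minimal solution below a bad one. If they are all equal, then $pb_j$ is a solution below the words $pa^n$, hence bad. The previous paragraph, applied to $s=pb_j$, produces a longer prefix with the same property. Both cases are contradictory.
\end{proof}

\section{Applications to intermediate logics}\label{sec:logic}
From now on $\V$ is a variety of Heyting algebras. Its type is also the type of the corresponding logic, with formulas taken up to logical equivalence.

\begin{definition}
A Heyting algebra is \emph{split} if it is well-connected and, for some regular $r\notin\{0,1\}$, it is generated by finitely many elements of $[0,r]\cup[0,\neg r]$.
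\end{definition}

We first bound the type of $\V$ from above in terms of its split members, and then construct two-term problems showing that each bound is sharp. For a finite poset $W$, let $\Up(W)$ be its algebra of upsets. Call $W$ a \emph{union of forks} if each non-maximal point has exactly two points strictly above it, both maximal. The first item below is essentially Jankov's well-known characterization of the weak excluded middle.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item $\V$ has a split member if and only if $\V\not\models\neg x\vee\neg\neg x\approx1$. In that case $\Up(W)\in\V$ for every union of forks $W$.
\item If a finitely generated well-connected member of $\V$ has infinitely many non-dense elements, then so does some split member.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In a split algebra $\neg r\vee\neg\neg r\ne1$. Conversely, if the identity fails, it fails in a well-connected algebra, which then has a regular $r\notin\{0,1\}$. The subalgebra $\{0,r,\neg r,r\vee\neg r,1\}$ is split, and it is the algebra of upsets of the three-point fork. Finally, $\Up(W)$ embeds in $\prod_{x\in W}\Up(\up x)$.

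(2) As there are finitely many regular elements, $[0,r]$ is infinite for some regular $r\ne1$. The subalgebra generated by $r$ and the meets of $r$ with the generators is split and contains $[0,r]$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item If $\V$ has no split member, it is unitary.
\item If all split members of $\V$ are finite, it is unitary or finitary.
\item If each split member of $\V$ has finitely many non-dense elements, it is not nullary.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $t_1,\dots,t_m\in\F(X)$. Let $\alg Q$ be presented by a partition $c_1,\dots,c_m$ and the generators $y\in X$, subject to $y\le c$, where $c=c_1\vee\dots\vee c_m$. It is projective by Lemma \ref{lem:proj}, and
\[
\alg Q/c\cong\prod_k\alg Q/c_k\cong\F(X)^m.
\]
Apply Lemma \ref{lem:fibre} to the quotient map. The normal solutions form one class modulo $c$, so they differ only on the closed set $M=\alg Q_*\setminus c$.

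The algebra $\alg Q$ is generated by the elements $c_k$ and $c_k\wedge y$. If $x\in M$, then in $\alg Q/x$ no $c_k$ equals $1$ and some $c_k$ is nonzero, so $\alg Q/x$ is split. In case (1), $M$ is therefore empty and there is just one normal solution. In case (2), all points of $M$ have finite depth. So $M$ is finite and there are finitely many normal solutions.

For (3), consider for each regular $r\in Q$ the closed set $Z_r=r\cap\up(\alg Q_*\setminus r)$. If $x\notin r$, then the interval $[0,r]$ of $\alg Q/x$ is finite by Lemma \ref{lem:split}(2), that is, $r\cap\up x$ is finite. Hence $Z_r$ consists of points of finite depth, and is finite. Choose $d\ge1$ such that the finite set $Z$ of points of depth at most $d$ contains every $Z_r$. The dual of any endomorphism of $\alg Q$ maps $Z$ into itself.

\smallskip
\noindent\emph{Claim.} Let $\alpha,\beta$ be endomorphisms of $\alg Q$ whose duals agree on $Z$. If $\alpha_*(x)\in M$, then $\alpha_*(x)=\beta_*(x)$.

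For every $u$, the elements $\alpha(u)$ and $\beta(u)$ contain the same points of $Z$. So $\alpha(c_k)$ and $\beta(c_k)$ are the same regular element $r_k$. We have $x\notin r_k$, whence $r_k\cap\up x\subseteq Z$. It follows that $\alpha(u)=\beta(u)$ in $\alg Q/x$ whenever $u\le c_k$. Such elements generate $\alg Q$, and the claim follows.

\smallskip
Suppose that $s_0,s_1,\dots$ is a strictly descending chain of normal solutions. Composing witnesses, we get endomorphisms $\alpha_{ij}$ for $i<j$, with $\alpha_{ij}(s_i)=s_j$ and $\alpha_{ik}=\alpha_{jk}\alpha_{ij}$. By Ramsey's theorem there are $i<j<k$ such that the duals of $\alpha=\alpha_{ij}$, $\beta=\alpha_{jk}$ and $\beta\alpha$ have the same restriction to $Z$. This restriction is idempotent, so the duals of $\alpha$ and $\alpha\beta\alpha$ also agree on $Z$.

Compare $\alpha(s_k)=\alpha\beta\alpha(s_i)$ with $\alpha(s_i)$ at a point $x$. If $\alpha_*(x)\in M$, they agree by the claim. Otherwise they agree because $s_i$ and $s_k$ coincide outside $M$. Thus $\alpha(s_k)=s_j$, contrary to strict descent. So every normal solution is above one that is minimal among normal solutions. By completeness, the latter is minimal among all solutions.
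\end{proof}

\subsection{Failure of unitary type}
One problem serves for all varieties that refute the weak excluded middle.

\begin{proposition}\label{prop:notunitary}
If $\V$ has a split member, then the terms
\[
t_1=q\vee\neg p\vee\neg\neg p,\qquad t_2=\neg p\vee\neg\neg(p\wedge q)\vee\neg\neg(p\wedge\neg q)
\]
have no least solution.
\end{proposition}
\begin{proof}
Substituting $0$ and $1$ for the new variable $u$ shows that
\[
s_+=(\neg u\to t_1)\wedge(\neg\neg u\to t_2),\qquad s_-=(\neg u\wedge t_1)\vee(\neg\neg u\wedge t_2)
\]
are solutions. Suppose that a solution $s$ lies below both. Let $W$ have maximal points $a_0,a_1,b_0,b_1,b_2$ and the following minimal points: $f$ and $f'$ below $a_0,a_1$; a point $k_{ij}$ below $b_i,b_j$ for $i<j$; and a point $g_i$ below $a_0,b_i$ for each $i$. Then $\Up(W)\in\V$.

On the upset $\{f,f',a_0,a_1\}$ we can make $t_1$ true at $f$ and false at $f'$: let $p$ hold only at $a_0$, and let $q$ fail only at $f'$. On the upset formed by the $b_i$ and $k_{ij}$ we can make $t_2$ false at every $k_{ij}$: let $b_0,b_1,b_2$ satisfy $\neg p$, $p\wedge q$, $p\wedge\neg q$ respectively. These upsets are disjoint, and a value of an instance of a term is a value of that term. So $s$ takes a value $U\in\Up(W)$ that contains $f$ and omits $f'$ and all $k_{ij}$. Then $U$ is also a value of $s_+$ and of $s_-$.

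Consider a valuation giving one of $s_+,s_-$ the value $U$. At a minimal point whose two successors disagree on $u$, the term $s_-$ is false, and $s_+$ is true because $t_1,t_2$ are classical tautologies. The truth of $t_2$ at a point depends only on the maximal points above it. Since $U$ separates $f$ from $f'$, it follows that $u$ fails at both $a_0$ and $a_1$. Also, $u$ holds at some $b_i$: two of the $b_i$ agree on $p$, which makes $t_1$ true at the corresponding $k_{ij}$.

In the case of $s_-$ we conclude that some $g_i$ is not in $U$. In the case of $s_+$ the $b_i$ all agree on $u$, as no $k_{ij}$ is in $U$. So they all satisfy $u$, and every $g_i$ is in $U$. This is a contradiction.
\end{proof}

\subsection{Rigid problems}\label{sec:rigid}
In this subsection $\V$ has a split member. The main obstacle to further lower bounds is that a solution does not come with prescribed witnesses. We construct problems in which the witnesses are forced to respect chosen generators.

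The data are a positive integer $N$, a finite list $D$ of generators, and a subset $D_0\subseteq D$ of \emph{visible} generators. Each $y\in D$ has a \emph{parent} $y^-$, which is $0$ or an earlier member of $D$. For each $a\in D_0$ we add generators $a'$ and $a''$, with parents $a$ and $a'$ respectively. All these are called \emph{dense generators}. The generators $a$ and $a'$, for $a\in D_0$, are called \emph{tested}.

Let $\Gamma_1$ and $\Gamma_2$ be the trees formed by three paths issuing from a common vertex, of lengths $1,2,L+1$ and $1,3,L$ respectively, where $L\ge4$. Let $\Gamma$ be their disjoint union. Then:
\begin{equation}\label{eq:graph}
\text{the inclusion is the only map $\Gamma_k\to\Gamma$ that preserves and reflects adjacency.}
\end{equation}
Indeed, distinct vertices of $\Gamma_k$ have distinct neighbourhoods, so such a map is injective. The two trees have the same size, are not isomorphic, and have no nontrivial automorphisms.

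Taking $L$ large, fix in each $\Gamma_k$ a set of pairwise non-adjacent vertices. It is to consist of $N$ vertices, called \emph{plain}, and one further vertex $\gamma_k(y)$ for each tested $y$.

Let $\alg P$ be presented in $\V$ by a partition $(\ell_\gamma)_{\gamma\in\Gamma}$ and the dense generators, subject to $y^-\ll y$. Define elements of $\alg P$ by
\begin{gather*}
c_k=\neg\neg\bigvee_{\gamma\in\Gamma_k}\ell_\gamma,\qquad c=c_1\vee c_2,\qquad \pi=\neg\neg\bigvee_{\gamma\text{ plain}}\ell_\gamma,\qquad e_y=\ell_{\gamma_1(y)}\vee\ell_{\gamma_2(y)},\\
\lambda=\bigwedge_{\gamma,\gamma'\text{ adjacent}}(\neg\ell_\gamma\vee\neg\ell_{\gamma'}),\qquad T=\bigwedge_{a\in D_0}a'',\\
C=\lambda\wedge(\pi\to T)\wedge\bigwedge_{y\text{ tested}}\big(\neg e_y\vee(\pi\to y)\big).
\end{gather*}
The quotient $\alg P/c_k$ has the same presentation as $\alg P$, with $\Gamma_k$ in place of $\Gamma$. By Lemma \ref{lem:proj}, $\alg P$ and both $\alg P/c_k$ are projective. So the image of $C$ in $\alg P/c\cong\alg P/c_1\times\alg P/c_2$ is a projective problem with two factors, which we call the \emph{problem associated to the data}. Its normal solutions are the $s\in P$ with $c\wedge s=c\wedge C$.

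\begin{definition}
An endomorphism of $\alg P$ is \emph{rigid} if it fixes $c\wedge C$ and every $\ell_\gamma$.
\end{definition}

A rigid endomorphism also fixes $c_1$, $c_2$ and $c\to C$.

\begin{lemma}\label{lem:labels}
Let $\chi\in P$ contain $c$ and all points of depth at most $2$. Then $s_\chi=(c\to C)\wedge\chi$ is a normal solution, and every endomorphism $\alpha$ such that $\alpha(s_\chi)$ is a normal solution is rigid.
\end{lemma}
\begin{proof}
The first assertion is clear. Let $W$ be a union of forks and $v:\alg P\to\Up(W)$ a homomorphism. Each maximal point of $W$ lies in exactly one $v(\ell_\gamma)$; we call $\gamma$ its \emph{label}. The element $v(\lambda)$ omits exactly the points that lie below two points with adjacent labels.

We show that $v(s_\chi)=v(C)=v(\lambda)$. We have $v(\chi)=1$, and $v(T)=1$ by Lemma \ref{lem:ll}(4). A point outside $v(\neg e_y)$ is outside $v(\pi)$, so it lies in $v(\pi\to y)$ because $y$ is dense. Thus $v(C)=v(\lambda)$. A point outside $v(c)$ has one successor labelled in each tree, so it lies in $v(\lambda)$. Hence $v(c\to C)=v(\lambda)$ as well.

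Now let $W$ have the vertices of $\Gamma_k$ as its maximal points, and one minimal point below each pair of them. By projectivity there is $v:\alg P\to\Up(W)$ giving each vertex itself as label. Then $v(c)=1$. Applying the previous paragraph to $v\alpha$ and to $v$, we obtain
\[
v\alpha(\lambda)=v\alpha(s_\chi)=v(C)=v(\lambda).
\]
So the labelling induced by $v\alpha$ preserves and reflects adjacency, and by \eqref{eq:graph} it is the inclusion.

A homomorphism from $\alg P$ to the two-element algebra sends all dense generators to $1$, so it is determined by its label. Taking $k=1,2$, we have thus shown that $\alpha_*$ fixes all maximal points of $\alg P_*$. Therefore $\alpha$ fixes every $\ell_\gamma$. Finally, $\alpha(c\wedge C)=\alpha(c\wedge s_\chi)=c\wedge\alpha(s_\chi)=c\wedge C$.
\end{proof}

Call a homomorphism $v$ defined on $\alg P$ \emph{plain} if $v(\pi)=1$ and $v(c_k)=1$ for some $k$. In this case $v(C)=v(T)$. Call it \emph{clean} if moreover $v(a')=1$ for all $a\in D_0$; then $v(C)=v(T)=1$. The next lemma is the core of the construction.

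\begin{lemma}\label{lem:rigid}
Let $\alg A\in\V$ be well-connected and let $r\notin\{0,1\}$ be regular in $\alg A$. If $\alpha$ is rigid and $v:\alg P\to\alg A/r$ is clean, then $v\alpha$ is clean and $v\alpha(a)=v(a)$ for every $a\in D_0$.
\end{lemma}
\begin{proof}
We first establish three facts, for every plain $u:\alg P\to\alg A/r$ and every tested $y$:
\begin{enumerate}
\item[(i)] $u\alpha(T)=u(T)$;
\item[(ii)] $u\alpha(T\wedge y)=1$ if and only if $u(T\wedge y)=1$;
\item[(iii)] $u(T\wedge y)\le u\alpha(y)$.
\end{enumerate}
Since $u\alpha$ is plain and $u(c)=1$, we have $u\alpha(T)=u\alpha(C)=u(C)=u(T)$. This is (i).

For (ii), let $u(c_k)=1$. The map $\alg A\to\alg A/r\times\alg A/\neg r$ is onto, and it is injective on regular elements. By projectivity there is $w:\alg P\to\alg A$ that induces $u$ modulo $r$, and that modulo $\neg r$ sends $\ell_{\gamma_k(y)}$ and all dense generators to $1$. Then $w(c)=w(\lambda)=1$, $w(\pi)=w(\neg e_y)=r$, and $w(\neg e_{z})=1$ for all tested $z\ne y$. Hence
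\[
w(C)=(r\to w(T))\wedge\big(r\vee(r\to w(y))\big).
\]
As $\alg A$ is well-connected and $r\ne1$, we get that $w(C)=1$ if and only if $u(T\wedge y)=1$. The same computation applies to $w\alpha$, which agrees with $w$ on the $\ell_\gamma$. Since $w\alpha(C)=w(C)$, (ii) follows.

For (iii), change to $1$ the values under $u$ of $y$, of its descendants, and of all $a''$. The relations still hold, so we obtain a plain $\bar u$ that agrees with $u$ modulo $u(T\wedge y)$. By (ii), $\bar u\alpha(y)=1$, and (iii) follows.

Now let $v$ be clean. By (iii), $v\alpha$ is clean and $v(a)\le v\alpha(a)$ for all $a\in D_0$. Suppose that $G=v\alpha(a)\not\le v(a)$ for some such $a$. We modify $v$ three times, leaving the values of the $\ell_\gamma$ unchanged.

First put $v_0(y)=G\to v(y)$ for every dense generator $y$. By Lemma \ref{lem:ll}(1),(3) this defines a clean homomorphism. It agrees with $v$ modulo $G$, and $v_0(a)\ne1$. Let $G_0=v_0\alpha(a)$. Then $G\le G_0$; also $v_0(a)\le G_0$ by (iii), and $G_0\ne1$ by (ii). Moreover $G_0\to v_0(a)\le G\to v_0(a)=v_0(a)$, so $v_0(a)\ll G_0$.

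We may therefore obtain $v_1$ from $v_0$ by changing the value of $a'$ from $1$ to $G_0$. Let $G_1=v_1\alpha(a')$. Since $v_1(T)=1$ and $v_1(a')\neq1$, (i) and (ii) give $G_1\ne1$. As $v_1$ and $v_0$ agree modulo $G_0$, we have $G_0\le v_1\alpha(a)\ll G_1$. Hence $G_0\ll G_1$.

We may therefore obtain $v_2$ from $v_1$ by changing the value of $a''$ from $1$ to $G_1$. Then $v_2(T)=G_1$. We have $G_1\le v_2\alpha(b')$ for every $b\in D_0$: for $b=a$ because $v_2$ and $v_1$ agree modulo $G_1$, and for $b\ne a$ by (iii). Thus $G_1\ll v_2\alpha(b'')$ for every $b\in D_0$. Taking the meet and using (i), we get
\[
G_1\ll v_2\alpha(T)=v_2(T)=G_1.
\]
So $G_1=1$, a contradiction.
\end{proof}

Clean homomorphisms are available in the following form.

\begin{lemma}\label{lem:gen}
Let $\alg B\in\V$ be nontrivial and $n$-generated, with at most $N$ maximal points. Suppose that $d_1,\dots,d_n\in D_0$ have parent $0$, and let $k\in\{1,2\}$. Then there is a clean $u:\alg P\to\alg B$ such that $u(c_k)=1$, the elements $u(\ell_\gamma)$ and $u(d_i)$ generate $\alg B$, and all other dense generators are sent to $1$.
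\end{lemma}
\begin{proof}
Assign the atoms of the Boolean algebra of regular elements of $\alg B$ to distinct $\ell_\gamma$ with $\gamma\in\Gamma_k$ plain, and assign $0$ to the remaining $\ell_\gamma$. If $g_1,\dots,g_n$ generate $\alg B$, put $u(d_i)=g_i\vee\neg g_i$. It remains to note that $g_i=\neg\neg g_i\wedge u(d_i)$.
\end{proof}

\subsection{Problems without a finite complete set}

\begin{proposition}\label{prop:notfinitary}
Suppose that $\V$ has an infinite split member with finitely many non-dense elements. Then some two-term problem has no finite complete set of solutions.
\end{proposition}
\begin{proof}
Let $\alg A$ be such a member, split by $r$ and generated by $n$ elements. Let $N$ be the number of its maximal points, and let $D=D_0=\{d_1,\dots,d_n\}$, all with parent $0$. By Theorem \ref{thm:translation} it suffices to treat the associated problem.

Apply Lemma \ref{lem:gen} to $\alg A/r$ with $k=1$ and to $\alg A/\neg r$ with $k=2$, and lift the resulting pair to $v:\alg P\to\alg A$. Then $v(c_1)=r$, $v(c_2)=\neg r$ and $v(c\to C)=1$. Let $\alg R\le\alg P$ be generated by the $\ell_\gamma$ and the $c\wedge d_i$. The subalgebra $v[R]$ contains $r$ and maps onto both $\alg A/r$ and $\alg A/\neg r$. So it contains $[0,r]\cup[0,\neg r]$, and equals $\alg A$. By Lemma \ref{lem:rigid}, applied to $r$ and to $\neg r$, the maps $v\alpha$ and $v$ agree on $\alg R$ for every rigid $\alpha$.

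Let $\delta\in R$ be the set of points of depth at most $2$ in $\alg R_*$. As an element of $\alg P$, it contains all points of depth at most $2$ in $\alg P_*$. The algebra $\alg A/v(\delta)$ is a quotient of the finite algebra $\alg R/\delta$, and $[0,r]$ and $[0,\neg r]$ are finite by hypothesis. Hence $[0,b]$ is finite, where $b=v(c\vee\delta)$. By distributivity the map $a\mapsto(a\wedge b,a\vee b)$ is injective, so $[b,1]$ is infinite. Thus $v(\chi)$ takes infinitely many values as $\chi$ ranges over the elements of $\alg R$ above $c\vee\delta$.

Let $s=\alpha(s_\chi)$ be a normal solution below $s_\chi$, for such a $\chi$. By Lemma \ref{lem:labels}, $\alpha$ is rigid, and so
\[
v(s)=v(c\to C)\wedge v\alpha(\chi)=v(\chi).
\]
Therefore no finite set of normal solutions is complete. By Lemma \ref{lem:fibre}, no finite set of solutions is.
\end{proof}

\subsection{Nullary problems}
We now use a generator $h$ that is not visible, placed between two visible ones: $a_0\ll h\ll a_1$. Shrinking $h$ turns solutions into solutions. The best choice would be the least element dense over $a_0$, which is the value at $a_0$ of the Kuznetsov--Muravitsky operator (see \cite{EsakiaKM}). The proof exploits the fact that no fixed term can reach this value along sufficiently long chains.

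\begin{proposition}\label{prop:nullary}
If a split member of $\V$ has infinitely many non-dense elements, then some two-term problem is nullary.
\end{proposition}
\begin{proof}
Let $\alg A$ be such a member, generated by $n$ elements and having $N$ maximal points. Choose a regular $r\notin\{0,1\}$ such that $\alg B=\alg A/r$ is infinite. Take
\[
D=\{d_1,\dots,d_n,g,a_0,h,a_1\},\qquad D_0=D\setminus\{h\},
\]
where $h^-=a_0$, $a_1^-=h$, and the other parents are $0$. Put
\[
\mu=g\to h,\qquad\chi=c\vee(c_1\to\mu),\qquad s=s_\chi.
\]
Since $\mu$ is dense, $\chi$ satisfies the hypothesis of Lemma \ref{lem:labels}. We show that the associated problem has no minimal solution below $s$. Otherwise, by Lemma \ref{lem:fibre}, there is a minimal normal solution $\alpha(s)$, and $\alpha$ is rigid.

\smallskip
\emph{Step 1: a clean $v$ with $v\alpha(\mu)=1$.} Let $u:\alg P\to\alg B$ be given by Lemma \ref{lem:gen} with $k=1$. Write $\alpha(h)$ as a term $\eta$ in the generators of $\alg P$. The space $\alg B_*$ has arbitrarily long chains of points of finite depth, and truth persists upwards. So there are points of finite depth
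\[
x_0>x_1>x_2>x_3
\]
at which the same subterms of $\eta$ are true under $u$. Let $v$ agree with $u$ on all generators, except that
\[
v(a_0)=\alg B_*\setminus\dn x_1,\qquad v(g)=\up x_3\cup\max\alg B_*.
\]
Both values are dense, so $v$ is a clean homomorphism. If $x\ge x_3$ and $x\not\le x_1$, then $u$ and $v$ agree on $\up x$. This applies in particular to $x_0$.

We claim that, under $v$, every subterm of $\eta$ true at $x_1$ is true at $x_3$. This holds for generators and constants, and it passes to meets and joins. Suppose that $\varphi\to\psi$ is true at $x_1$, and that $\varphi$ is true at some $x\ge x_3$. If $x\le x_1$, then $\varphi$, and hence $\psi$, is true at $x_1$. By induction $\psi$ is true at $x_3$, and so at $x$. Suppose instead that $x\not\le x_1$. The implication is true at $x_0$ under $v$, hence under $u$. So it is true under $u$ at $x_3$ and at $x$, and hence under $v$ at $x$. Again $\psi$ is true at $x$, and the claim is proved.

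By Lemma \ref{lem:rigid}, $v\alpha(a_0)=v(a_0)$, which contains all points strictly above $x_1$. By Lemma \ref{lem:ll}(4), $x_1\in v\alpha(h)=v(\eta)$. The claim gives $x_3\in v\alpha(h)$. As $v\alpha(h)$ is dense, it contains $v(g)=v\alpha(g)$. Thus $v\alpha(\mu)=1$.

\smallskip
\emph{Step 2: shrinking $h$.} Choose a term $\xi$ in the $\ell_\gamma$ and $d_i$ with $v(\xi)=\up x_1$. Let $\rho$ fix all generators other than $h$, and put
\[
\rho(h)=h\wedge\big(\xi\vee(\xi\to a_0)\big).
\]
By Lemma \ref{lem:ll}(1),(2) we have $a_0\ll\rho(h)\ll a_1$, so $\rho$ is an endomorphism of $\alg P$. It is rigid, since $h$ does not occur in $C$. Hence $\rho\alpha(s)$ is a normal solution below $\alpha(s)$. By minimality there is an endomorphism $\beta$ such that, with $\theta=\beta\rho$,
\begin{equation}\label{eq:min}
\theta\alpha(s)=\alpha(s).
\end{equation}
By Lemma \ref{lem:labels}, $\theta\alpha$ is rigid. Since $\alpha$ is rigid, so is $\theta$.

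\smallskip
\emph{Step 3: $v\theta\alpha(\mu)\ne1$.} By Lemma \ref{lem:rigid}, $v_1=v\theta$ is clean and agrees with $v$ on $D_0$ and on the $\ell_\gamma$. Since $\rho$ fixes $\xi$ and $a_0$,
\[
v_1(h)\le v\beta\big(\xi\vee(\xi\to a_0)\big)=v_1\big(\xi\vee(\xi\to a_0)\big)=v\big(\xi\vee(\xi\to a_0)\big).
\]
The last element omits $x_2$. Therefore
\[
v_1(h)\le\alg B_*\setminus\dn x_2\ll\alg B_*\setminus\dn x_3.
\]
So we obtain a clean $v_2$ from $v_1$ by changing the value of $a_1$ from $1$ to $\alg B_*\setminus\dn x_3$. By Lemma \ref{lem:rigid}, $x_3\notin v_2\alpha(a_1)$. Since $v_2\alpha(h)\ll v_2\alpha(a_1)$, Lemma \ref{lem:ll}(4) gives a point $x>x_3$ outside $v_2\alpha(h)$. As $v_1$ and $v_2$ agree on $\up x$, also $x\notin v_1\alpha(h)$. On the other hand $x\in v(g)=v_1(g)=v_1\alpha(g)$, again by Lemma \ref{lem:rigid}. Thus $v_1\alpha(\mu)\ne1$.

\smallskip
\emph{Step 4: the contradiction.} Let $w:\alg P\to\alg A$ induce $v$ modulo $r$, and modulo $\neg r$ send to $1$ all dense generators and one $\ell_\gamma$ with $\gamma\in\Gamma_2$ plain. Then $w(c_1)=r$, $w(c)=r\vee\neg r\ne1$ and $w(c\to C)=1$. For every rigid $\kappa$ we get
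\[
w\kappa(s)=w(c)\vee\big(r\to w\kappa(\mu)\big).
\]
By well-connectedness, this equals $1$ if and only if $v\kappa(\mu)=1$. Steps 1 and 3 now give $w\alpha(s)=1\ne w\theta\alpha(s)$, contradicting \eqref{eq:min}.
\end{proof}

\subsection{The classification}
We can now put the bounds together.

\begin{theorem}\label{thm:main}
The e-generalization type of a variety $\V$ of Heyting algebras equals its $2$-type, and it is:
\begin{enumerate}
\item unitary if and only if $\V$ has no split member, equivalently $\V\models\neg x\vee\neg\neg x\approx1$;
\item finitary if and only if $\V$ has split members and they are all finite;
\item infinitary if and only if some split member is infinite, but each has finitely many non-dense elements;
\item nullary if and only if some split member has infinitely many non-dense elements.
\end{enumerate}
In particular, the type of a subvariety is never worse than that of $\V$.
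\end{theorem}
\begin{proof}
The four conditions on split members are exhaustive and mutually exclusive, and the equivalence within (1) is Lemma \ref{lem:split}(1). Under each condition, Proposition \ref{prop:upper} shows that the type is no worse than stated. Propositions \ref{prop:notunitary}, \ref{prop:notfinitary} and \ref{prop:nullary} show that the $2$-type is no better.
\end{proof}

\begin{corollary}
Intuitionistic logic and Heyting algebras have nullary e-generalization type. So does every intermediate logic that has the disjunction property and is not locally tabular.
\end{corollary}
\begin{proof}
Let $\F(X)$ be infinite, with $X$ finite, and let $y\notin X$. By the disjunction property, $\F(X\cup\{y\})$ is well-connected. The elements $y\wedge u$ with $u\in\F(X)$ are pairwise distinct and non-dense, as one sees by substituting $1$ and $0$ for $y$. Apply Lemma \ref{lem:split}(2) and Theorem \ref{thm:main}(4).
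\end{proof}

\begin{corollary}
Every locally finite variety of Heyting algebras that refutes the weak excluded middle is finitary. The variety generated by the Rieger--Nishimura lattice is infinitary.
\end{corollary}
\begin{proof}
The first statement is immediate. The Rieger--Nishimura lattice is the free Heyting algebra on one generator $p$. It is infinite, and it is split by $\neg\neg p$. Its regular elements other than $1$ are $0,\neg p,\neg\neg p$, and the intervals below them are chains. So it satisfies
\[
\neg x\vee\big(\neg x\to((y\to z)\vee(z\to y))\big)\approx1.
\]
If $\alg A$ is a split algebra satisfying this identity and $r\ne1$ is regular, then $\alg A/r$ is a finitely generated G\"odel algebra, hence finite. So $\alg A$ has finitely many non-dense elements, and Theorem \ref{thm:main}(3) applies.
\end{proof}

Together with Theorem \ref{thm:arity}, these examples complete the picture for arbitrary varieties.

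\begin{corollary}\label{cor:sequences}
The sequences of $m$-types, $m\ge2$, realized by varieties are exactly the four constant sequences and those that are infinitary on a finite nonempty initial segment and nullary afterwards.
\end{corollary}

\section{Conclusions}
With projective algebras as factors, the algebraic description of e-generalization holds in every variety. For intermediate logics it reduces the type to finiteness properties of split algebras, and two terms always suffice to witness it, although they do not in general.

Two questions remain. We do not know whether the type of an individual intuitionistic problem can be computed from its terms. It is also natural to ask for a counterpart of Theorem \ref{thm:main} for transitive modal logics. There terms need not be persistent, so the argument of Section \ref{sec:rigid} does not apply as it stands.

\end{document}
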